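\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fT}{\mathcal T}
\newcommand{\fU}{\mathcal U}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Strong proximality and selflessness]
{Strong proximality of a free subgroup implies selflessness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced $C^*$-algebra of a countable group is selfless if the group has a minimal topologically free action on a compact space on which some non-abelian free subgroup is strongly proximal. The free subgroup may be replaced by any subgroup with Ozawa's property PHP. Among the applications are: (1) a group with a commensurated PHP subgroup is $C^*$-selfless if and only if it is $C^*$-simple, and (2) the inclusion of such a subgroup is selfless if and only if it is $C^*$-irreducible. This answers a question of Robert for these groups. For arbitrary $C^*$-simple groups the question remains open.
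\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a countable group acting on a non-empty compact Hausdorff space $X$, and let $\Prob(X)$ be the set of Radon probability measures on $X$. The action is called
\begin{itemize}
\item[($i$)] minimal, if every orbit in $X$ is dense,
\item[($ii$)] strongly proximal, if the weak$^*$ closure of every orbit in $\Prob(X)$ contains a point mass,
\item[($iii$)] topologically free, if the fixed point set of every $s\ne e$ has empty interior.
\end{itemize}
If ($i$) and ($ii$) hold, $X$ is called a $G$-boundary. By a theorem of Kalantar and Kennedy \cite{KK}, $G$ is $C^*$-simple (i.e.\ $C_r^*(G)$ is simple) if and only if it has a topologically free boundary.

The group $G$ is called $C^*$-selfless if $C_r^*(G)$ with its canonical trace is selfless in the sense of Robert \cite{R1} (cf.\ Definition \ref{d:selfless}). In that case $C_r^*(G)$ is simple and has stable rank one and strict comparison. Robert has asked whether every non-trivial $C^*$-simple group is $C^*$-selfless. This is Problem XCI in \cite{STW}.

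In 2025 Amrutam, Gao, Kunnawalkam Elayavalli and Patchell proved selflessness for free groups and many other groups with rapid decay (cf.\ \cite{AGKP}). Ozawa \cite{Oz} then showed that an infinite group is $C^*$-selfless if it has a topologically free boundary which is \emph{extremely} proximal, meaning that every proper closed subset can be moved into every non-empty open subset. He obtained the same conclusion for groups with a ping-pong property which he named PHP. Non-abelian free groups have this property. So do all acylindrically hyperbolic groups without non-trivial finite normal subgroups, all Zariski dense subgroups of $PSL(d,\R)$, $d\geq 2$ (cf.\ \cite{Oz}), and the non-cyclic free Burnside groups of large odd exponent (cf.\ \cite{Ca}).

In 2026 Robert's question was answered for linear groups by Vigdorovich \cite{V}, for groups with a faithful extremely proximal boundary by Arimoto \cite{Ar}, for certain groups acting on exotic buildings by Le Bars, Leibtag and Vigdorovich \cite{LLV}, and for finitely generated groups with rapid decay by Amrutam, Chen and Wasilewski \cite{ACW}. Bell \cite{Be} proved that selflessness passes from a subgroup of finite index to an ICC group containing it.

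We show that strong proximality is enough, provided that it is achieved by a free subgroup. More precisely (Theorem \ref{t:main}), $G$ is $C^*$-selfless if it has a minimal topologically free action whose restriction to some subgroup $\Lambda$ with property PHP is strongly proximal. No relation is required between the ping-pong in $\Lambda$ and the action on $X$, and $G$ need not be exact. For a topologically free boundary it is also enough that one element of $\Lambda$ has only finitely many ergodic invariant measures (Corollary \ref{c:stationary}).

Strong proximality of a subgroup $\Lambda$ was used in \cite{AK}, \cite{U} and \cite{Ro} to prove that the inclusion $C_r^*(\Lambda)\subset C_r^*(G)$ is $C^*$-irreducible, i.e.\ that all intermediate $C^*$-algebras are simple. The stronger notion of a selfless inclusion was introduced in \cite{HKPR}, and it was deduced in \cite{FKOP} from a relative form of property PHP. Basu and Flores \cite{BF} suggested that the two notions should correspond, and proved that they do when $\Lambda$ is hyperbolic and commensurated. We prove this for every commensurated subgroup with property PHP (Corollary \ref{c:irreducible}). We also answer Robert's question for all groups having such a subgroup, whether or not the inclusion is irreducible (Theorem \ref{t:comm}). We do not settle the question for arbitrary groups.

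The proof rests on an approximately semicircular element $\sum_i a_i(\lambda(t_i)+\lambda(t_i)^*)a_i^*$, suitably normalized, where the $t_i$ play ping-pong. Semicircular sums with coefficients found by the Hahn--Banach theorem were used by Haagerup in \cite[\S2]{H1}. The splitting of $\lambda(t_i)$ into a creation and an annihilation part is due to Haagerup and Pisier \cite{HP}, and its use for selflessness is due to Ozawa \cite{Oz}. What we add is a choice of the $a_i$ which forces the range of the creation part close to $\ell^2(C)$ for a prescribed set $C\subset G$.

\section{Semicircular elements with a localized creation part}
Throughout the paper $G$ is a countable group and $\lambda$ is its left regular representation. We write $(\xi_z)_{z\in G}$ for the standard basis of $\ell^2(G)$, and let $\ell^\infty(G)$ act on $\ell^2(G)$ by multiplication. Compact spaces are non-empty and Hausdorff.

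\begin{lem}\label{l:HB}
Let a group $\Lambda$ act on a compact space $X$, let $U\subset X$ be open and let $\ve>0$. The following are equivalent:
\begin{itemize}
\item[($a$)] For every $\eta\in\Prob(X)$ there is $g\in\Lambda$ with $(g\eta)(U)>1-\ve$.
\item[($b$)] There is a finitely supported probability measure $\mu$ on $\Lambda$ with
$$\mu(\{g\mid gx\in U\})>1-\ve,\qquad x\in X.$$
\end{itemize}
\end{lem}

\begin{proof}
$(b)\Rightarrow(a)$: Integration with respect to $\eta$ gives $\sum_g\mu(g)(g\eta)(U)>1-\ve$.

$(a)\Rightarrow(b)$: Let $K\subset C(X,\R)$ be the convex hull of the functions $x\mapsto f(gx)$, where $g\in\Lambda$ and $f$ is continuous with $0\le f\le 1_U$. If $(b)$ fails, $K$ is disjoint from the open convex set $L=\{h\in C(X,\R)\mid \min h>1-\ve\}$. By the Hahn--Banach theorem there is a non-zero bounded functional $\eta$ with $\sup\eta(K)\le\inf\eta(L)$. As $\eta$ is bounded below on $L$, it is positive, and we may assume that $\eta\in\Prob(X)$. Then $\sup\eta(K)\le1-\ve$, and by regularity $(g\eta)(U)\le1-\ve$ for all $g\in\Lambda$. Hence $(a)$ fails.
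\end{proof}

\begin{defn}
If the conditions of Lemma \ref{l:HB} hold, we say that $\Lambda$ \emph{$\ve$-compresses $X$ into $U$}.
\end{defn}

Let $\Lambda$ have property PHP. By the definition of this property in \cite{Oz}, for every finite set $E\subset\Lambda$ and every $\gamma>0$ there are $n\in\N$, elements $t_1,\ldots,t_n\in\Lambda$ and subsets $C_i\subset D_i\subset\Lambda$, $1\le i\le n$, such that
\begin{itemize}
\item[(P1)] the $2n|E|$ sets $gC_i$ and $gt_i^{-1}(\Lambda\setminus D_i)$, $g\in E$, $1\le i\le n$, are pairwise disjoint,
\item[(P2)] each element of $\Lambda$ lies in $D_i\cup t_i^{-1}(\Lambda\setminus C_i)$ for at most $\gamma\sqrt n$ indices $i$.
\end{itemize}
The sets in (P2) are non-empty, so $\gamma\sqrt n\ge1$. Moreover, $n$ can be taken to be a multiple of any given $d\in\N$. Indeed, choose the data for some $\gamma'\le\gamma/2$ with $(\gamma')^{-2}\ge2d$, and discard fewer than $d$ indices.

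The subgroup $N$ in the next proposition is only needed for Theorem \ref{t:comm}, where it is used in the manner of Ozawa's treatment of direct products \cite[\S5]{Oz}. Everywhere else $N=\{e\}$.

\begin{pro}\label{p:T}
Let $\Lambda$ and $N$ be commuting subgroups of $G$ with $\Lambda\cap N=\{e\}$, and assume that $\Lambda$ has property PHP. Let $b_1,\ldots,b_l\in N$, let $\mu$ be a finitely supported probability measure on $\Lambda$, and put
$$\Phi(f)(z)=\sum_{g\in\Lambda}\mu(g)f(gz),\qquad f\in\ell^\infty(G),\ z\in G.$$
Then for every $\ve>0$ there are a contraction $T\in B(\ell^2(G))$ and an element $y\in\mathrm{span}\,\lambda(\Lambda N)$ such that
\begin{itemize}
\item[(1)] $\|y-T-T^*\|\le\ve$,
\item[(2)] $\|1-T^*T\|\le\ve$,
\item[(3)] $\|T^*fT\|\le\|\Phi(f)\|_\infty$ for $f\in\ell^\infty(G)_+$,
\item[(4)] $\|T^*\xi_z\|\le\ve$ for $z\in G$,
\item[(5)] $\big\|T^*\lambda(s)T-\frac1{2l}\sum_{r=1}^l\big(\lambda(b_r^{-1}sb_r)+\lambda(b_rsb_r^{-1})\big)\big\|\le\ve$ for $s\in N$.
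\end{itemize}
\end{pro}

\begin{proof}
Let $g_1,\ldots,g_m$ be the distinct points in the support of $\mu$, and put $\mu_j=\mu(g_j)$ and $\gamma=\ve/(2m)$. Choose $t_i,C_i,D_i$, $1\le i\le n$, satisfying (P1) and (P2) for $E=\{g_1,\ldots,g_m\}$, with $n$ a multiple of $ml$.

Fix a set of representatives for the right cosets of $\Lambda N$ in $G$. Each element of $G$ is uniquely of the form $gbz$ with $g\in\Lambda$, $b\in N$ and $z$ a representative. The map $gbz\mapsto g$ from $G$ to $\Lambda$ is $\Lambda$-equivariant and $N$-invariant for left translation. Replace $C_i$ and $D_i$ by their inverse images under this map. Then (P1) and (P2) hold in $G$, and $1_{C_i}$ and $1_{D_i}$ commute with $\lambda(N)$.

Divide $\{1,\ldots,n\}$ into $l$ consecutive intervals of length $n/l$. For $i$ in the $r$-th interval put $c_i=b_r$ and $c_{n+i}=b_r^{-1}$. For $1\le i\le n$ let
$$u_i=\lambda(c_it_i),\qquad v_i=1_{C_i}u_i,\qquad v_{n+i}=u_i^*1_{G\setminus D_i},\qquad w_i=1_{D_i\setminus C_i}u_i.$$
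Then $u_i=v_i+v_{n+i}^*+w_i$. The partial isometries $v_i$ and $v_{n+i}$ have ranges $\ell^2(C_i)$ and $\ell^2(t_i^{-1}(G\setminus D_i))$. Let $e_i$ be the characteristic function of $D_i\cup t_i^{-1}(G\setminus C_i)$, and put $d_k=1-v_k^*v_k$ for $1\le k\le2n$. Then
\begin{equation}\label{e:e}
w_i=e_iw_ie_i,\qquad d_i\le e_i,\qquad d_{n+i}\le e_i,\qquad \sum_{i=1}^ne_i\le\gamma\sqrt n.
\end{equation}

Let $\zeta$ be a primitive $m$-th root of unity, and set
$$a_k=\sum_{j=1}^m\zeta^{jk}\mu_j^{1/2}\lambda(g_j),\qquad 1\le k\le2n.$$
We have $a_{n+i}=a_i$ and $\|a_k\|\le\sum_j\mu_j^{1/2}\le\sqrt m$. For every interval $J$ whose length is a multiple of $m$, orthogonality of characters gives
\begin{equation}\label{e:a}
\frac1{|J|}\sum_{k\in J}a_ka_k^*=\sum_{j=1}^m\mu_j\lambda(g_j)\lambda(g_j)^*=1.
\end{equation}
Define
$$T=\frac1{\sqrt{2n}}\sum_{k=1}^{2n}a_kv_ka_k^*,\qquad y=\frac1{\sqrt{2n}}\sum_{i=1}^na_i(u_i+u_i^*)a_i^*.$$

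The row operator $R=(a_1e_1,\ldots,a_ne_n)$ equals $\sum_j\mu_j^{1/2}\lambda(g_j)(\zeta^{j}e_1,\ldots,\zeta^{jn}e_n)$. Hence, by (\ref{e:e}),
\begin{equation}\label{e:R}
\Big\|\sum_{i=1}^na_ie_ia_i^*\Big\|=\|R\|^2\le m\gamma\sqrt n.
\end{equation}
Now $y-T-T^*=(2n)^{-1/2}(W+W^*)$, where
$$W=\sum_{i=1}^na_iw_ia_i^*=R\,\mathrm{diag}(w_1,\ldots,w_n)\,R^*.$$
Thus $\|y-T-T^*\|\le\sqrt2\,m\gamma\le\ve$, which is (1).

By (P1), the operators $\lambda(g_j)v_k$, $1\le j\le m$, $1\le k\le2n$, have their ranges supported on pairwise disjoint subsets of $G$. Since $\Phi(f)=\sum_j\mu_j\lambda(g_j)^*f\lambda(g_j)$, we get for $f\in\ell^\infty(G)$ that
\begin{equation}\label{e:orth}
v_k^*a_k^*fa_{k'}v_{k'}=
\begin{cases}v_k^*\Phi(f)v_k,&k=k',\\0,&k\ne k'.\end{cases}
\end{equation}
Therefore
$$T^*fT=\frac1{2n}\sum_{k=1}^{2n}a_kv_k^*\Phi(f)v_ka_k^*.$$
Together with (\ref{e:a}) this proves (3), and the case $f=1$ shows that $\|T\|\le1$. Furthermore, by (\ref{e:e}), (\ref{e:a}) and (\ref{e:R}),
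\begin{equation}\label{e:defect}
0\le1-T^*T=\frac1{2n}\sum_{k=1}^{2n}a_kd_ka_k^*\le\frac1n\sum_{i=1}^na_ie_ia_i^*\le\frac{m\gamma}{\sqrt n}\le\ve,
\end{equation}
which is (2).

For $z\in G$ there is at most one pair $(j,k)$ with $v_k^*\lambda(g_j)^*\xi_z\ne0$. Hence $\|T^*\xi_z\|\le\sqrt{m/(2n)}\le\gamma\sqrt m\le\ve$, proving (4).

Finally let $s\in N$. Then $\lambda(s)$ commutes with all $a_k$ and $d_k$, and $\lambda(s)v_k=v_k\lambda(s_k)$, where $s_k=c_k^{-1}sc_k\in N$. By (\ref{e:orth}) with $f=1$,
$$T^*\lambda(s)T=\frac1{2n}\sum_{k=1}^{2n}a_ka_k^*\lambda(s_k)-\frac1{2n}\sum_{k=1}^{2n}(a_kd_k)\lambda(s_k)(a_kd_k)^*.$$
The elements $s_k$ are constant on each of $2l$ intervals of length $n/l$, so by (\ref{e:a}) the first term is the average appearing in (5). The second term has norm at most $\|\frac1{2n}\sum_ka_kd_ka_k^*\|$, which is at most $\ve$ by (\ref{e:defect}).
\end{proof}

\begin{cor}\label{c:T}
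Let $\Lambda$, $N$ and $b_1,\ldots,b_l$ be as in Proposition \ref{p:T}. Let $G$ act on a compact space $X$, and assume that $\Lambda$ $\ve$-compresses $X$ into an open set $U$. Then there are a contraction $T$ and an element $y\in\mathrm{span}\,\lambda(\Lambda N)$ which satisfy $(1)$, $(2)$, $(4)$, $(5)$ and
$$\|T^*\lambda(s)T\|\le2\sqrt\ve\qquad\text{for all $s\in G$ with $sU\cap U=\varnothing$.}$$
\end{cor}

\begin{proof}
Apply Proposition \ref{p:T} to a measure $\mu$ as in Lemma \ref{l:HB}$(b)$. Fix $x_0\in X$ and let $f$ be the characteristic function of $\{z\in G\mid zx_0\notin U\}$. Then
$$\Phi(f)(z)=\mu(\{g\mid gzx_0\notin U\})<\ve,\qquad z\in G,$$
so $\|fT\|^2=\|T^*fT\|\le\ve$ by (3). If $sU\cap U=\varnothing$, then $(1-f)\lambda(s)(1-f)=0$. Hence
$$T^*\lambda(s)T=T^*f\lambda(s)T+T^*(1-f)\lambda(s)fT,$$
and both terms have norm at most $\sqrt\ve$.
\end{proof}

\section{Selfless inclusions and ultrapowers}
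In this section $A=C_r^*(G)$ and $\tau(a)=\langle a\xi_e,\xi_e\rangle$. For a free ultrafilter $\fU$ on $\N$ we denote by $A^\fU$ the norm ultrapower of $A$ and by $\tau^\fU$ the limit trace on it. All free products are reduced.

\begin{defn}[\cite{R1}, \cite{HKPR}]\label{d:selfless}
Let $B$ be a unital $C^*$-subalgebra of $A$. The inclusion $B\subset A$ is \emph{selfless} if there are a unital $C^*$-algebra $C\ne\C$, a state $\kappa$ on $C$ with faithful GNS representation, and a state preserving embedding
$$\theta:(A,\tau)*(C,\kappa)\to(A^\fU,\tau^\fU)$$
which is the diagonal map on $A$ and satisfies $\theta(C)\subset B^\fU$. The group $G$ is \emph{$C^*$-selfless} if this holds for $B=A$.
\end{defn}

For $B=A$ this is equivalent to Robert's original definition by \cite[Theorem 2.6]{R1}. If $B\subset A$ is selfless and $B\subset D\subset A$, then $\theta$ maps $D*C$ into $D^\fU$, so $(D,\tau)$ is selfless. Theorem 3.1 of \cite{R1} therefore gives:

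\begin{pro}[\cite{R1}, \cite{HKPR}]\label{p:robert}
If $B\subset A$ is selfless, then every $C^*$-algebra between $B$ and $A$ is simple, has stable rank one, and has strict comparison with respect to its unique tracial state.
\end{pro}

The following criterion is extracted from \cite[\S5]{Oz}. We repeat Ozawa's argument in the form that we need.

\begin{lem}\label{l:toeplitz}
Let $B$ be a unital $C^*$-subalgebra of $A$. Assume that for every finite set $F\subset G\setminus\{e\}$ and every $\ve>0$ there is a contraction $T\in B(\ell^2(G))$ for which the numbers
$$\mathrm{dist}(T+T^*,B),\qquad\|1-T^*T\|,\qquad\|T^*\lambda(s)T\|\ \ (s\in F),\qquad\|T^*\xi_z\|\ \ (z\in G)$$
are all at most $\ve$. Then $B\subset A$ is selfless.
\end{lem}

\begin{proof}
By assumption there is a sequence of contractions $T_n$ such that $T_n^*aT_n\to\tau(a)1$ in norm for all $a\in A$, $T_n^*\to0$ strongly, and $\mathrm{dist}(T_n+T_n^*,B)\to0$. Let $T$ be the class of $(T_n)$ in $B(\ell^2(G))^\fU$, and let $\psi$ be the limit of the vector state of $\xi_e$. Then
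$$T^*aT=\tau(a)1,\qquad\psi(aTT^*a^*)=0,\qquad T+T^*\in B^\fU$$
for all $a\in A$.

Let $\fT=C^*(S)$ be the Toeplitz algebra with its vacuum state $\omega$, and put $(P,\varphi)=(A,\tau)*(\fT,\omega)$. Then $P$ is the universal unital $C^*$-algebra generated by $A$ and an element $S$ with $S^*aS=\tau(a)1$, $a\in A$ (cf.\ \cite[\S4.6]{BO} and \cite[\S5]{Oz}). Hence there is a $*$-homomorphism $\pi:P\to B(\ell^2(G))^\fU$ which is diagonal on $A$ and maps $S$ to $T$.

By the defining relation, $P$ is densely spanned by $A$ and by words which begin with $aS$ or end with $S^*a$ for some $a\in A$. Freeness gives $\varphi(aSS^*a^*)=\tau(aa^*)\omega(SS^*)=0$. By the Cauchy--Schwarz inequality both $\varphi$ and $\psi\circ\pi$ vanish on these words, so $\psi\circ\pi=\varphi$.

By \cite{BD}, the subalgebra $C^*(A,S+S^*)$ of $P$ is $(A,\tau)*(C([-2,2]),\kappa)$, where $\kappa$ is the semicircle law. The restriction $\theta$ of $\pi$ to this subalgebra has values in $A^\fU$, preserves the trace, and maps $C([-2,2])$ into $B^\fU$. It is injective, because the free product trace is faithful.
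\end{proof}

\section{The main result}
We first give the criterion in its general form, where the subgroup and the space may vary.

\begin{pro}\label{p:criterion}
Assume that for every finite set $F\subset G\setminus\{e\}$ and every $\ve>0$ there are a compact $G$-space $X$, an open set $U\subset X$ with $sU\cap U=\varnothing$ for $s\in F$, and a subgroup $\Lambda$ with property PHP which $\ve$-compresses $X$ into $U$. Then $G$ is $C^*$-selfless. If one subgroup $\Lambda$ serves for all $F$ and $\ve$, then $C_r^*(\Lambda)\subset C_r^*(G)$ is selfless.
\end{pro}

\begin{proof}
Combine Corollary \ref{c:T} for $N=\{e\}$ with Lemma \ref{l:toeplitz}.
\end{proof}

\begin{thm}\label{t:main}
Let $G$ act on a compact space $X$. Let $\Lambda$ be a non-abelian free subgroup of $G$, or more generally a subgroup with property PHP, which acts strongly proximally on $X$.
\begin{itemize}
\item[(1)] If the action of $G$ is minimal and topologically free, then $G$ is $C^*$-selfless.
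\item[(2)] If some point of a minimal closed $\Lambda$-invariant subset of $X$ has trivial stabilizer in $G$, then $C_r^*(\Lambda)\subset C_r^*(G)$ is selfless.
\end{itemize}
\end{thm}

\begin{proof}
Strong proximality, applied to measures of the form $\frac12(\delta_x+\delta_{x'})$, shows that any two non-empty closed $\Lambda$-invariant subsets of $X$ intersect. Hence a point $p$ of a minimal one belongs to $\overline{\Lambda x}$ for all $x\in X$. Using strong proximality once more we get
\begin{equation}\label{e:p}
\delta_p\in\overline{\Lambda\eta},\qquad\eta\in\Prob(X).
\end{equation}
Since $\eta\mapsto\eta(U)$ is lower semicontinuous for open $U$, it follows that $\Lambda$ $\ve$-compresses $X$ into every open neighbourhood of $p$, for every $\ve>0$.

Let $F\subset G\setminus\{e\}$ be finite. In case (2) we can choose $p$ with trivial stabilizer. Then $p$ has an open neighbourhood $U$ with $sU\cap U=\varnothing$ for $s\in F$, and Proposition \ref{p:criterion} applies with the fixed subgroup $\Lambda$.

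In case (1), topological freeness gives a non-empty open set $U$ with $sU\cap U=\varnothing$ for $s\in F$, and minimality gives $h\in G$ with $hp\in U$. By (\ref{e:p}) applied to $h^{-1}\eta$, we have $\delta_{hp}\in\overline{h\Lambda h^{-1}\eta}$ for all $\eta$. Thus $h\Lambda h^{-1}$ $\ve$-compresses $X$ into $U$ for every $\ve>0$, and Proposition \ref{p:criterion} applies again.
\end{proof}

Recall that $\nu\in\Prob(X)$ is stationary for a probability measure $\mu$ on $G$ if $\sum_g\mu(g)g\nu=\nu$. The extreme points of the set of stationary measures are called ergodic.

\begin{cor}\label{c:stationary}
Let $X$ be a topologically free $G$-boundary, and let $\Lambda\subset G$ be a subgroup with property PHP. If some probability measure $\mu$ on $\Lambda$ has only finitely many ergodic stationary measures on $X$, then $G$ is $C^*$-selfless. In particular, this holds if some element of $\Lambda$ has only finitely many ergodic invariant measures on $X$.
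\end{cor}

\begin{proof}
Let $\nu_1,\ldots,\nu_k$ be the ergodic stationary measures and let $\nu$ be their mean. Given $F$ and $\ve$, choose a non-empty open set $U$ with $sU\cap U=\varnothing$ for $s\in F$. As $X$ is a boundary, there is $h\in G$ with $(h\nu)(U)>1-\ve/k$. Then every $\nu_i$, and hence every stationary measure, gives mass greater than $1-\ve$ to $h^{-1}U$.

Let $\eta\in\Prob(X)$. Every weak$^*$ limit point of the measures $\frac1n\sum_{j=1}^n\mu^{*j}*(h^{-1}\eta)$ is stationary. By lower semicontinuity one of these measures gives mass greater than $1-\ve$ to $h^{-1}U$, and therefore so does $gh^{-1}\eta$ for some $g\in\Lambda$. Thus $h\Lambda h^{-1}$ $\ve$-compresses $X$ into $U$, and Proposition \ref{p:criterion} applies. For the last assertion take $\mu$ to be a point mass.
\end{proof}

In the next corollary the free subgroup is produced by the action. The models for the relation $O$ are distinctness of two points, as for the axial sequences of \cite{Oz}, and opposition of two flags or chambers. No bound is assumed on the number of sets $X\setminus O(x)$ in general position which can have a common point.

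\begin{cor}\label{c:opposition}
Let an infinite group $G$ act minimally and topologically freely on a compact space $X$. Let $O\subset X\times X$ be open, symmetric and $G$-invariant, and assume that $O(x)=\{x'\mid(x,x')\in O\}$ is dense for all $x\in X$. Assume that there are $p,q\in X$ and a sequence $(r_n)$ in $G$ such that $r_nx\to p$ uniformly on compact subsets of $O(q)$, and $r_n^{-1}x\to q$ uniformly on compact subsets of $O(p)$. Then $G$ is $C^*$-selfless.
\end{cor}

\begin{proof}
By Proposition \ref{p:criterion} it suffices to find, for a given non-empty open set $U$, a non-abelian free subgroup which $\ve$-compresses $X$ into $U$ for all $\ve>0$. Note that $X$ has no isolated points, since otherwise $X$, and hence $G$, would be finite.

By symmetry the open sets $O(x)$ cover $X$. Choose $x_1,\ldots,x_m\in X$, $m\ge2$, and compact sets $K_i\subset O(x_i)$ which cover $X$. The set $W_i=\{x\mid K_i\subset O(x)\}$ is an open neighbourhood of $x_i$. Choose, one at a time, points
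$$q_i\in W_i\cap Gq,\qquad p_i\in U\cap Gp,\qquad1\le i\le m,$$
such that these $2m$ points are distinct and any two of them are related by $O$. This is possible, because the earlier choices only confine the next point to a dense open set, and orbits are dense.

Choose pairwise disjoint compact neighbourhoods $P_i\subset U$ of $p_i$ and $Q_i$ of $q_i$, each of which is contained in $O(x)$ for all the other $2m-1$ chosen points $x$. Put $P=\bigcup_iP_i$ and $Z=P\cup\bigcup_iQ_i$. Write $p_i=g_ip$ and $q_i=h_iq$, and let $s_i=g_ir_nh_i^{-1}$. Since $K_i\cup(Z\setminus Q_i)$ is a compact subset of $O(q_i)$ and $Z\setminus P_i$ is a compact subset of $O(p_i)$, we have for large $n$
$$s_i\big(K_i\cup(Z\setminus Q_i)\big)\subset P_i,\qquad s_i^{-1}(Z\setminus P_i)\subset Q_i,\qquad1\le i\le m.$$
By the ping-pong lemma, $s_1,\ldots,s_m$ freely generate a free group $\Lambda$.

Let $\eta\in\Prob(X)$. There is an $i$ with $\eta(K_i\setminus P)\ge\frac1m\eta(X\setminus P)$. As $s_i(K_i\cup P)\subset P$, this gives
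$$(s_i\eta)(X\setminus P)\le\Big(1-\frac1m\Big)\eta(X\setminus P).$$
By iteration we find for each $\ve>0$ an element $g\in\Lambda$ with $(g\eta)(U)\ge(g\eta)(P)>1-\ve$.
\end{proof}

\begin{rem}
($a$) For $N=\{e\}$, the proofs in Section 2 use only that $\lambda(g)$ is a unitary which implements left translation by $g$ on $\ell^\infty(G)$. Hence they remain valid, as does Lemma \ref{l:toeplitz}, for the regular representation twisted by a circle-valued $2$-cocycle $\sigma$. The four results above therefore hold for all twisted algebras $C_r^*(G,\sigma)$.

($b$) By \cite{KK}, every $C^*$-simple group satisfies the hypothesis of Proposition \ref{p:criterion} with $\Lambda=G$, except for property PHP. We do not know whether a $C^*$-simple group is $C^*$-selfless as soon as it contains a non-abelian free subgroup.
\end{rem}

A subgroup $\Lambda\subset G$ is commensurated if $\Lambda\cap s\Lambda s^{-1}$ has finite index in $\Lambda$ for all $s\in G$. We say that $G$ is ICC relative to $\Lambda$ if every $s\ne e$ in $G$ has infinitely many conjugates under $\Lambda$. Let $\partial_F\Lambda$ denote the Furstenberg boundary, i.e.\ the universal boundary, of $\Lambda$. We use the following theorem of Li and Scarparo.

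\begin{pro}[\cite{LS}]\label{p:LS}
Let $\Lambda$ be a $C^*$-simple commensurated subgroup of $G$. Then the action of $\Lambda$ on $\partial_F\Lambda$ extends to an action of $G$, and the following are equivalent: $C_r^*(\Lambda)\subset C_r^*(G)$ is $C^*$-irreducible; $G$ is ICC relative to $\Lambda$; $G$ acts freely on $\partial_F\Lambda$.
\end{pro}

A group with property PHP is $C^*$-selfless by \cite[Theorem 14]{Oz}. In particular it is $C^*$-simple and ICC.

\begin{cor}\label{c:irreducible}
Let $\Lambda$ be a commensurated subgroup of $G$ with property PHP. The following are equivalent:
\begin{itemize}
\item[($a$)] $C_r^*(\Lambda)\subset C_r^*(G)$ is selfless.
\item[($b$)] $C_r^*(\Lambda)\subset C_r^*(G)$ is $C^*$-irreducible.
\item[($c$)] $G$ is ICC relative to $\Lambda$.
\end{itemize}
In this case all intermediate $C^*$-algebras have stable rank one and strict comparison.
\end{cor}

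\begin{proof}
Proposition \ref{p:robert} gives $(a)\Rightarrow(b)$ and the last assertion, and Proposition \ref{p:LS} gives $(b)\Rightarrow(c)$. If $(c)$ holds, $G$ acts freely on the $\Lambda$-boundary $\partial_F\Lambda$, and $(a)$ follows from Theorem \ref{t:main}(2).
\end{proof}

\begin{thm}\label{t:comm}
Assume that $G$ has a commensurated subgroup $\Lambda$ with property PHP. Then $G$ is $C^*$-selfless if and only if it is $C^*$-simple.
\end{thm}

\begin{proof}
One implication is contained in Proposition \ref{p:robert}. Assume that $G$ is $C^*$-simple, and let $N$ be the set of elements of $G$ which centralize a subgroup of finite index in $\Lambda$. Since $\Lambda$ is commensurated, $N$ is a normal subgroup of $G$. Since $\Lambda$ is ICC, $\Lambda\cap N=\{e\}$. We may thus regard $\Lambda$ as a commensurated subgroup of $G/N$.

Suppose that $sN$ commutes in $G/N$ with a subgroup $\Lambda_1$ of finite index in $\Lambda$. For $g\in\Lambda_1\cap s^{-1}\Lambda s$ we then have $sgs^{-1}g^{-1}\in\Lambda\cap N=\{e\}$, so $s\in N$. Hence $G/N$ is ICC relative to $\Lambda$. By Proposition \ref{p:LS}, the action of $\Lambda$ on $X=\partial_F\Lambda$ extends to an action of $G$ in which no element of $G\setminus N$ has a fixed point.

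Let $F\subset G\setminus\{e\}$ be finite and let $\ve>0$. Normal subgroups of $C^*$-simple groups are $C^*$-simple (cf.\ \cite{BKKO}), and $C^*$-simple groups have the Powers averaging property (cf.\ \cite{H2}, \cite{Ke}). Applied to $N$, this property gives $h_1,\ldots,h_k\in N$ with
$$\Big\|\frac1k\sum_{i=1}^k\lambda(h_i^{-1}sh_i)\Big\|<\ve,\qquad s\in F\cap N.$$
Let $b_1,\ldots,b_l$, $l=k^2$, be the list of the products $h_ih_j^{-1}$. Inversion permutes this list, so for $s\in F\cap N$ the average in Proposition \ref{p:T}(5) is
$$\frac1k\sum_{j=1}^k\lambda(h_j)\Big(\frac1k\sum_{i=1}^k\lambda(h_i^{-1}sh_i)\Big)\lambda(h_j)^*,$$
which has norm less than $\ve$.

Let $N_0$ be the subgroup generated by $F\cap N$ and $h_1,\ldots,h_k$, and let $\Lambda_0$ be its centralizer in $\Lambda$. Then $\Lambda_0$ has finite index in $\Lambda$. Property PHP passes to subgroups of finite index by \cite[Proposition 2.3]{F}, and a boundary of a group is a boundary of each of its subgroups of finite index by \cite[Chapter II]{G}. Choose a non-empty open set $U\subset X$ with $sU\cap U=\varnothing$ for $s\in F\setminus N$. Then $\Lambda_0$ $\ve$-compresses $X$ into $U$.

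Apply Corollary \ref{c:T} to $\Lambda_0$, $N_0$ and $b_1,\ldots,b_l$. We obtain a contraction $T$ with $\mathrm{dist}(T+T^*,C_r^*(G))\le\ve$, $\|1-T^*T\|\le\ve$, $\|T^*\xi_z\|\le\ve$ for all $z\in G$, and
$$\|T^*\lambda(s)T\|\le
\begin{cases}2\sqrt\ve,&s\in F\setminus N,\\2\ve,&s\in F\cap N.\end{cases}$$
As $F$ and $\ve$ were arbitrary, $G$ is $C^*$-selfless by Lemma \ref{l:toeplitz}.
\end{proof}

\begin{cor}
Let $\Lambda$ be a countable group with property PHP, for instance an acylindrically hyperbolic group without non-trivial finite normal subgroups. Then every countable group $G$ between $\Lambda$ and its abstract commensurator is $C^*$-selfless. In particular $C_r^*(G)$ has stable rank one and strict comparison.
\end{cor}

\begin{proof}
As $\Lambda$ is ICC, it embeds in its abstract commensurator by inner automorphisms. If $s\in G$ is represented by an isomorphism $\alpha$ between subgroups of finite index in $\Lambda$, then $sgs^{-1}=\alpha(g)$ for $g$ in the domain of $\alpha$. Hence $\Lambda$ is commensurated in $G$, and only $s=e$ centralizes a subgroup of finite index in $\Lambda$. Now apply Corollary \ref{c:irreducible}.
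\end{proof}

\end{document}
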